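\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{The classification and length of separated Lie models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\freeL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\isom}{\cong}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cat}{cat}

\begin{document}

\begin{abstract}
Bubenik introduced separated Lie models as a tool for calculating rational
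homotopy Lie algebras. We strengthen his existence theorem to a classification.
Up to contractible factors, separated differential graded Lie algebras (dgLs)
correspond bijectively to minimal $L_\infty$-algebras with a filtration that the
$k$th bracket raises by at most $k-2$. This gives explicit separated extensions
with a prescribed filtration on homology, and a formula for the least possible
length. That length can be infinite, as it is for $\CP^2\times\CP^2$. In contrast,
every free dgL of length $N$ has a quasi-isomorphic extension of length at most
$N+1$ in which all cell attachments are free, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\Q$. The letter $X$ denotes a simply connected space whose rational
homology has finite type. Differential graded Lie algebras (dgLs) and
$L_\infty$-algebras have finite type and, path objects excepted, live in positive
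dimensions.

Call a dgL $L=(\freeL V,d)$ \emph{cellular} if it comes with a decomposition
\begin{equation}\label{eq:cell}
V=\bigoplus_{i\ge1}V_i,\qquad dV_i\subset\freeL V_{<i}.
\end{equation}
The index $i$ is the \emph{degree}. The usual grading is the \emph{dimension},
written $|v|$. The \emph{length} of $L$ is $\sup\{i: V_i\ne0\}$, and we allow it
to be infinite. Put $L_i=\freeL V_{\le i}$ and
\[
HL_i^-=\im(HL_{i-1}\to HL_i),\qquad G_i(L)=\im(HL_i\to HL),
\]
and let $HL_i^+\subset HL_i$ be the ideal generated by the classes of $dV_{i+1}$.
An isomorphism of cellular dgLs is required to carry each $L_i$ onto $L_i'$.
A \emph{bigraded extension} of $L$ is a cellular dgL obtained from $L$ by adjoining
generators, the old generators keeping their degrees and differentials.

\begin{defn}[\cite{Bu2}]
A cellular dgL is \emph{separated} if $HL_i^+\cap HL_i^-=0$ for every $i$. It is
\emph{strongly free} if every $HL_i^+$ is a free Lie algebra.
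\end{defn}

By a \emph{separation} of $L$ we mean a separated bigraded extension $L'$ for which
$L\to L'$ is a quasi-isomorphism. The main theorem of Bubenik
\cite[Theorem 1.2]{Bu2} asserts that a cellular dgL of finite length has a
separation. When $L$ is separated, he presents each layer $G_i(L)/G_{i-1}(L)$ of
$HL$ as a quotient of an explicit free Lie algebra \cite[Theorems 1.4 and 1.5]{Bu2}.
His construction is an induction with many choices, and it does not determine which
filtrations of $HL$ occur or how many generators are needed. We answer both
questions by finding all separated dgLs.

\begin{defn}\label{def:adm}
An \emph{admissible} $L_\infty$-algebra is an $L_\infty$-algebra $(G,\{\ell_k\})$
that is minimal ($\ell_1=0$), together with an exhaustive filtration by graded
subspaces $0=G_0\subset G_1\subset\cdots$ such that
\[
\ell_k(G_j,\dots,G_j)\subset G_{j+k-2}\qquad(k\ge2,\ j\ge1).
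\]
An $L_\infty$-morphism $f:G\rightsquigarrow G'$ is \emph{admissible} if
$f_k(G_j,\dots,G_j)\subset G'_{j+k-1}$ for all $j,k\ge1$.
\end{defn}

Choose a basis of $G$ adapted to the filtration, and give weight $j$ to the basis
elements in $G_j\smallsetminus G_{j-1}$. Let $(\Lambda Z,d)$ be the minimal Sullivan
algebra dual to $G$, and give the dual basis of $Z$ the same weights. The
\emph{weight} of a monomial is
\begin{equation}\label{eq:weight}
w(z_1\cdots z_k)=\max_i w(z_i)+k-1,\qquad w(1)=0.
\end{equation}
Admissibility says exactly that each monomial of $dz$ has weight greater than
$w(z)$. In that case $d$ raises the weight of every monomial. The part of $d$ that
raises weight by exactly one is a differential $\partial^*$ on the vector space
$\Lambda Z$. It need not be a derivation.

For a cellular dgL, the linear part of $d$ has a component
$\partial:V_i\to V_{i-1}$, and $\partial^2=0$. Call $L$ \emph{reduced} if
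$\partial=0$. If $M$ is cellular and $W=\bigoplus_{i\ge2}W_i$ lies in dimensions
$\ge2$, write
\[
M[W]=M\amalg\freeL(W\oplus dW),
\]
where $dW_i$ is a copy of $W_i$ placed in degree $i-1$.

\begin{theorem}\label{thm:class}
\begin{enumerate}
\item[(a)] If $L$ is separated, then $HL$ with the filtration $\{G_i(L)\}$ carries
an admissible $L_\infty$-structure $G(L)$, a minimal $L_\infty$-model of $L$, which
is canonical up to admissible isomorphism.
\item[(b)] The assignment $L\mapsto G(L)$ is a bijection from isomorphism classes
of reduced separated dgLs to isomorphism classes of admissible
$L_\infty$-algebras. Denote its inverse by $G\mapsto M(G)$.
\item[(c)] Up to isomorphism, the separated dgLs $L$ with $G(L)\isom G$ are exactly
the dgLs $M(G)[W]$.
\item[(d)] The space of generators of $M(G)$ of degree $i$ and dimension $n$ is
dual to the weight $i$ part of $H^{n+1}(\Lambda Z,\partial^*)$.
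\end{enumerate}
\end{theorem}

The existence theorem now takes the following form, in which the filtration on
homology is prescribed and the new generators are known. Here $s$ raises dimension
by one.

\begin{theorem}\label{thm:ext}
Let $L=(\freeL V,d)$ be a cellular dgL of any length, let $G$ be admissible, and
write $M(G)=(\freeL E,d)$.
\begin{enumerate}
\item[(a)] $L$ has a separation $L'$ with $G(L')\isom G$ if and only if there is a
filtration-preserving quasi-isomorphism $L\to M(G)$. One can then take the
generators of $L'$ in degree $i$ to be $V_i\oplus sV_{i-1}\oplus E_i$.
\item[(b)] This condition holds if $G$ is a minimal $L_\infty$-model of $L$ and,
for every $i$, $G_i$ agrees with $G$ in each dimension in which $V_i$ is nonzero.
In particular, $L$ always has a separation, since one may take $G_1=G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:length}
\begin{enumerate}
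\item[(a)] $X$ has a separated Lie model of length at most $N$ if and only if its
minimal Sullivan model has a system of free generators with admissible weights for
which $H(\Lambda Z,\partial^*)$ vanishes in weights greater than $N$.
\item[(b)] If $HL_1\to HL$ is surjective, then every separation of $L$ has a
generator in each degree $i\geq 1$ for which the Lie algebra homology
$H_i(HL;\Q)$ is nonzero.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:class}. In (b), any separation has $G_1=G$.
Then weight is word length, and $\partial^*$ is the Chevalley--Eilenberg
differential of the Lie algebra $HL$.
\end{proof}

\begin{example}\label{ex:cp2}
Let $L$ have generators $v,u$ of degree $1$, $a$ of degree $2$ and $b$ of degree
$3$, with
\[
|v|=1,\quad |u|=4,\quad da=[v,v],\quad db=u-[v,a].
\]
If degrees are ignored, $L\isom\freeL\langle v,a\rangle\amalg
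\freeL\langle b,db\rangle$, so $L$ is a model of $\CP^2$. Thus $HL$ is abelian,
with basis the classes of $v$ and $u$. Since $v$ is odd, $H_i(HL;\Q)\ne0$ for all
$i$. Hence $L$ has length $3$, but all of its separations have infinite length.
\end{example}

One might hope to avoid this by starting from a better model of the same space.
The next result shows that this is not always possible.

\begin{theorem}\label{thm:ci}
Suppose that $H^*(X;\Q)\isom\Q[x_1,\dots,x_r]/(f_1,\dots,f_r)$, where the $x_i$ all
have the same even dimension and $f_1,\dots,f_r$ is a regular sequence of forms of
polynomial degrees $d_i\ge2$.
\begin{enumerate}
\item[(a)] If at most one $d_i$ exceeds $2$, then $X$ has a separated Lie model of
length $\sum(d_i-1)=\cat_\Q X$.
\item[(b)] Otherwise every separated Lie model of $X$ has infinite length.
\end{enumerate}
\end{theorem}

\begin{example}
For $m,n\ge2$, the space $\CP^m\times\CP^n$ has no separated model of finite
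length. If $K$ is a compact simple Lie group with maximal torus $T$, then exactly
one basic invariant of its Weyl group is quadratic. So $K/T$ has a separated model
of finite length if and only if $K$ has rank at most two.
\end{example}

\begin{rem}
In \cite{Bu2} the decomposition \eqref{eq:cell} is written with finitely many
summands. These examples show that Theorem 1.2 and Corollary 1.3 of that paper
hold only if the separated model is allowed to have infinite length. The inductive
step \cite[Proposition 3.8]{Bu2} can increase the length by one, so its iteration
need not stop. The results of \cite{Bu2} that we use concern dgLs that are already
separated, and are not affected.
\end{rem}

Separated dgLs are strongly free, and strong freeness is what allows $HL_{i+1}$ to
be calculated from $HL_i$; see Theorem~\ref{thm:bub}. This property can always be
achieved in finitely many steps.

\begin{theorem}\label{thm:free}
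\begin{enumerate}
\item[(a)] A cellular dgL $L$ of length $N<\infty$ has a bigraded extension $L'$ of
length at most $N+1$ such that $L\to L'$ is a quasi-isomorphism and, for all
$i\ge1$, the map $HL'_i\to HL'$ is surjective with kernel a free Lie algebra. In
particular $L'$ is strongly free.
\item[(b)] If $\cat_\Q X=n<\infty$, then $X$ has a cellular Lie model $L'$ of
length at most $n+1$ for which the maps $HL'_i\to HL'$ have the same properties.
\item[(c)] For every $N\ge3$ and $n\ge3$ these bounds are best possible, even if
$L'$ is only asked to be strongly free.
\end{enumerate}
\end{theorem}

In the introduction to \cite{Bu1}, Bubenik raised the possibility that over a field
every complex can be built from free cell attachments. By (b), this can be done up
to rational equivalence in $\cat_\Q X+1$ steps, each of which attaches a finite
type family of cells.

\begin{rem}
Here is how these results relate to other earlier work.
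\begin{enumerate}
\item When $G_1=G$, the dgL $M(G)$ has the same generators as Oukili's Lie version
of the Halperin--Stasheff filtered model \cite{HS}; see \cite{Za} for an account.
\item Our lifting argument is patterned on the filtered homotopy theory of
Halperin--Tanr\'e \cite{HT} and Cirici--Guill\'en \cite{CG}. Transferred operations
that shift a filtration appear in the work of Cirici and Sopena \cite{CS}. In those
papers filtration degrees add under multiplication. Here each $L_i$ is a
subalgebra, which leads to the maximum in \eqref{eq:weight} and makes a separate
realization argument necessary (Proposition~\ref{prop:S}). That one can arrange
$\partial=0$ in a cellular dgL is noted in \cite{PT}.
\item The inequality between cone length and $\cat+1$, and the use of Ganea's
fibre--cofibre construction to improve a cone decomposition, are found in
Cornea's papers \cite{Co1,Co2}. The points of Theorem~\ref{thm:free} are the
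freeness of the kernels and the sharp form for extensions.
\end{enumerate}
\end{rem}

The appendix contains a lemma on Koszul complexes of monomial ideals, which is
needed for Proposition~\ref{prop:S}.

\section{Background}

We use the standard correspondence between spaces, Sullivan models and Lie models
\cite[Parts II and IV]{FHT}. Under it, $HL$ is the homotopy Lie algebra, and
passing from $L_{i-1}$ to $L_i$ amounts to attaching the cone on a wedge of
spheres. A simply connected suspension is rationally a wedge of spheres, so its
homotopy Lie algebra is free. Graded subalgebras of free graded Lie algebras are
free.

\begin{theorem}[{\cite[Theorem 3.12]{Bu1}, \cite[Theorems 4.2 and 4.3]{Bu2}}]
\label{thm:bub}
Let $L$ be cellular.
\begin{enumerate}
\item[(a)] If $HL_i^+$ is free, then it is the kernel of $HL_i\to HL_{i+1}$.
Moreover, for the filtration by word length in $V_{i+1}$,
\[
\gr HL_{i+1}\isom (HL_i/HL_i^+)\ltimes\freeL N_{i+1},
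\]
where $N_{i+1}$ is the part of $H(HL_i\amalg\freeL V_{i+1})$ linear in $V_{i+1}$,
and the differential sends $v\in V_{i+1}$ to $[dv]$.
\item[(b)] If $L$ is separated, then it is strongly free.
\end{enumerate}
\end{theorem}

For infinite length, apply the cited results to each $L_N$.

A \emph{filtered dgL} is a dgL with an exhaustive filtration by sub-dgLs
$0=L_0\subset L_1\subset\cdots$. We define $G_i(L)$ as before, and consider the
condition
\begin{equation}\tag{S}\label{S}
\text{for all $i$, a cycle of $L_i$ that bounds in $L$ bounds in $L_{i+1}$.}
\end{equation}

\begin{lemma}\label{lem:S}
A cellular dgL is separated if and only if it satisfies \eqref{S}. In that case
$\ker(HL_i\to HL)=HL_i^+$.
\end{lemma}

\begin{proof}
Condition \eqref{S} says that every $HL_j^-$ injects into $HL$. Since $HL_j^+$ maps
to zero in $HL$, this implies that $L$ is separated. Conversely, if $L$ is
separated, then $\ker(HL_j\to HL_{j+1})=HL_j^+$ by Theorem~\ref{thm:bub}. So all the
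maps $HL_j^-\to HL_{j+1}^-$ are injective. Their colimit is $HL$, and both claims
follow.
\end{proof}

An $L_\infty$-structure on $G$ is a codifferential on the cocommutative coalgebra
$C(G)=\Lambda sG$, and an $L_\infty$-morphism is a map of these differential
coalgebras. Let $\cL$ be Quillen's functor and put
\[
S(G)=\cL C(G)=(\freeL(s^{-1}\Lambda^+sG),\,d'+d'').
\]
Here $d'$ is quadratic and comes from the reduced diagonal, while $d''$ is linear
and comes from the codifferential. Maps of dgLs $S(G)\to L$ correspond to
$L_\infty$-morphisms $G\rightsquigarrow L$, and the inclusion $G\to S(G)$ is a
quasi-isomorphism; see \cite[\S11.4]{LV}.

If $G$ is filtered, set
\[
F_p=\Q\oplus\bigoplus_{k=1}^{p}\Lambda^k sG_{p-k+1}\subset C(G).
\]
This is the span of the monomials of weight at most $p$. The notion of an
admissible morphism also makes sense when the source or target is a filtered dgL.
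A morphism is admissible if and only if its coalgebra map preserves every $F_p$.
Indeed, the length $r$ part of the image of $\Lambda^ksG_j$ involves only the $f_a$
with $a\le k-r+1$. So for admissible $f$ it lies in
$\Lambda^rsG'_{j+k-r}\subset F_{j+k-1}$. The converse follows by taking $r=1$.

Consequently admissible morphisms compose. If $f_1$ maps each $G_j$ isomorphically
onto $G_j'$, then filtering by word length shows that $f$ is bijective on each
$F_p$, so it is an admissible isomorphism.

We need the homotopy transfer theorem in the following form
\cite[the transfer theorem in \S1]{Be}. Let $(\iota,\pi,h)$ be a contraction of a
dgL $L$ onto $HL$, with $h^2=0$, $h\iota=0$ and $\pi h=0$. Then $HL$ has a minimal
$L_\infty$-structure, and $\iota$ and $\pi$ extend to $L_\infty$-morphisms. The
operations $\ell_k$, $\iota_k$ and $\pi_k$ are linear combinations of composites of
brackets, $\iota$, $\pi$ and $h$. In each composite, $h$ occurs $k-2$ times for
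$\ell_k$, and $k-1$ times for $\iota_k$ and $\pi_k$.

\section{Constructing separated dgLs}

Let $G$ be admissible. Define the degree of a monomial generator of $S(G)$ to be
its weight, so that $S(G)_p=\cL F_p$.

\begin{prop}\label{prop:S}
The dgL $S=S(G)$ is cellular and separated, and $G_p(S)=G_p$ under the isomorphism
$G\isom HS$.
\end{prop}

\begin{proof}
Consider a monomial of length $m$ whose largest letter weight is $j$. Its proper
factors have weight at most $j+m-2$. Applying $\ell_k$ to $k$ of its letters gives
terms of weight at most $(j+k-2)+(m-k+1)-1=j+m-2$. So $S$ is cellular. Write $V_p$
for its generators of degree $p$, and fix $p\ge1$.

\emph{Step 1: all $\ell_k$ vanish.}
Let $F'=F_{p+1}\cap\Lambda sG_p$. The inclusions
$F_p\subset F'\subset\Lambda sG_p$ are dual to the surjections
\[
\Lambda Z'\to\Lambda Z'/I'\to\Lambda Z'/I .
\]
Here $Z'$ is dual to $sG_p$, and $I$ and $I'$ are spanned by the monomials of
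weight greater than $p$ and $p+1$ respectively. Realize these algebras, with zero
differential, by maps of simply connected rational spaces $Y\to Y'\to Y''$. Their
Lie models are $\cL F_p\to\cL F'\to S(G_p)$.

Let $K=\Lambda Z'\otimes\Lambda\bar Z'$, with $\delta\bar z=z$, be the model of the
path fibration on $Y''$. The map between the homotopy fibres of $Y\to Y''$ and
$Y'\to Y''$ is modelled by $K/I'K\to K/IK$ \cite[\S15]{FHT}. By
Lemma~\ref{lem:koszul}, this map factors through a commutative cochain algebra with
cohomology $\Q$. So the map of fibres is zero on homotopy groups. It follows that
the kernel of $HS_p\to HS(G_p)=G_p$ maps to zero in $H\cL F'$, and hence in
$HS_{p+1}$.

As $G_p$ injects into $HS=G$, this proves \eqref{S}. By Lemma~\ref{lem:S},
$HS_p=G_p\oplus HS_p^+$. So $G_p$ and the classes of $dV_{p+1}$ span the
indecomposables of the connected Lie algebra $HS_p$, and therefore generate it.

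\emph{Step 2: the general case.}
Grade $S$ by the total number of letters from $G$. The differential $d'$ preserves
this number, $d''$ lowers it, and $(S,d')$ is the dgL of Step 1. Let
$B\subset S_p$ be the Lie subalgebra generated by the cycles $G_p$ and $dV_{p+1}$.
We claim that every cycle $z\in S_p$ is homologous in $S_p$ to an element of $B$.

Let $z_m$ be the nonzero component of $z$ with the most letters, say $m$. Then
$d'z_m=0$. By Step 1, $z_m=b'+d'e$ with $e\in S_p$, where $b'$ is a Lie polynomial
in elements of $G_p$ and elements $d'c$, with $c\in V_{p+1}$ a monomial. We may
take all terms to have $m$ letters. Replacing each $d'c$ by $dc$ gives an element
$b\in B$. All components of the cycle $z-b-de$ have fewer than $m$ letters, and the
claim follows by induction.

The elements $dc$ bound in $S_{p+1}$. For $g,g'\in G_p$, the element
$s^{-1}(sg\wedge sg')$ lies in $S_{p+1}$, and its boundary is
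$\pm[g,g']\pm\ell_2(g,g')$, where $\ell_2(g,g')\in G_p$. Hence every element of
$B$, and so every cycle of $S_p$, is homologous in $S_{p+1}$ to an element of
$G_p$. Since $G\to HS$ is an isomorphism, \eqref{S} holds and $G_p(S)=G_p$.
\end{proof}

\section{Classifying separated dgLs}

For a cellular dgL put $E(L)=H(V,\partial)$. A filtered map of cellular dgLs
induces a map on $E$ through the degree-preserving component of its linear part.
An \emph{equivalence} is a filtered dgL map that induces an isomorphism on every
$G_i$.

For a filtered dgL $P$, filter $\Lambda(t,dt)\otimes P$ by the sub-dgLs
\[
P_i[t]\oplus dt\,P_{i+1}[t]\qquad(i\ge1),
\]
and write $D$ for its differential. A \emph{homotopy} is a filtered dgL map into
$\Lambda(t,dt)\otimes P$. Its two ends induce the same map on homology.

If the source and $P$ are cellular, the two ends also induce the same map on $E$.
To see this, pass to indecomposables and integrate the coefficient of $dt$ over
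$[0,1]$. This gives a chain homotopy between the linear parts of the two ends,
which raises degree by at most one. Its component raising degree by exactly one is
a chain homotopy for $\partial$.

\begin{lemma}\label{lem:lift}
Let $\varphi:P\to P'$ be a filtration-preserving quasi-isomorphism of filtered dgLs
satisfying \eqref{S}. Let $L=(\freeL V,d)$ be cellular and let $\psi:L\to P'$ be
filtered. Suppose that, for each $i$, $G_i(P)\to G_i(P')$ is onto in the dimensions
in which $V_i\ne0$. Then there are a filtered map $\lambda:L\to P$ and a homotopy
$\eta$ from $\varphi\lambda$ to $\psi$.
\end{lemma}

\begin{proof}
Assume that $\lambda$ and $\eta$ are defined on $L_{i-1}$, and let $v$ be a basis
element of $V_i$. Put $x=\lambda(dv)$ and $\eta(dv)=\alpha(t)+dt\,\beta(t)$, and let
$B(t)=\int_0^t\beta\in P_i'[t]$. As $\eta(dv)$ is a cycle, we have
$\eta(dv)=\varphi x+DB$. Setting $t=1$ gives $\varphi x=d(\psi v-B(1))$.

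Thus $x$ bounds in $P$, and \eqref{S} gives $y\in P_i$ with $dy=x$. The element
$c=\psi v-B(1)-\varphi y$ is a cycle of $P'_i$. By the hypothesis and \eqref{S},
$c=\varphi y'+de$ for a cycle $y'\in P_i$ and some $e\in P'_{i+1}$. Define
\[
\lambda v=y+y',\qquad \eta v=\varphi\lambda v+B(t)+D(te).
\]
Since $de\in P'_i$, the element $\eta v$ has filtration $i$. It satisfies
$D\eta v=\eta(dv)$, and its values at $0$ and $1$ are $\varphi\lambda v$ and
$\psi v$.
\end{proof}

\begin{corollary}\label{cor:equiv}
Let $\varphi:L\to L'$ be an equivalence of separated dgLs. Then there is an
equivalence $L'\to L$, and $E(\varphi)$ is an isomorphism. If $L$ and $L'$ are
reduced, then $\varphi$ is an isomorphism.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:lift} with $\psi=\id$ gives $\lambda:L'\to L$ with
$H\lambda=(H\varphi)^{-1}$ and $E(\varphi)E(\lambda)=\id$. Then $\lambda$ is an
equivalence, so $E(\lambda)$ also has a right inverse. Hence both maps are
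invertible. In the reduced case $\varphi$ therefore induces isomorphisms
$V_i\to V'_i$. So $L_i\to L_i'$ is an isomorphism on indecomposables, and thus an
isomorphism.
\end{proof}

Next consider $M[W]$, and let $\mathfrak w$ be the ideal generated by $W\oplus dW$.
Let $\sigma$ be the derivation with $\sigma(dw)=w$ that vanishes on $M$ and $W$.
On brackets with $k$ letters from $W\oplus dW$ we have $d\sigma+\sigma d=k$. Define
$\tau$ on $\mathfrak w$ to be $\sigma/k$ on these brackets. Then
\begin{equation}\label{eq:tau}
y=d\tau y\qquad\text{for each cycle }y\in\mathfrak w,
\end{equation}
and $\tau$ raises filtration by at most one. As filtered complexes,
$M[W]=M\oplus\mathfrak w$. By Lemma~\ref{lem:S}, $M[W]$ is separated if and only if
$M$ is. The inclusion of $M$ and the projection onto $M$ are equivalences.

\begin{lemma}\label{lem:split}
Every cellular dgL $L$ is isomorphic to some $M[W]$ with $M$ reduced.
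\end{lemma}

\begin{proof}
Write $V_i=E_i\oplus\partial W_{i+1}\oplus W_i$, where the first two summands span
the kernel of $\partial$ and $E_i\isom E(L)_i$. For $w\in W_{i+1}$ we have
$dw\equiv\partial w$ modulo $L_{i-1}+[L_i,L_i]$. So we may use $dW_{i+1}$ in place
of $\partial W_{i+1}$ as generators.

Suppose that $E_{<i}$ has been modified so that $M_{i-1}=\freeL E_{<i}$ is a
sub-dgL. Then $L_{i-1}\subset M_{i-1}[W_{\le i}]\subset L_i$. For a basis element
$e\in E_i$, write $de=x+y$, with $x\in M_{i-1}$ and $y$ in the ideal $\mathfrak w$
of $M_{i-1}[W_{\le i}]$. Both $x$ and $y$ are cycles. Replace $e$ by $e-\tau y$,
whose boundary is $x$ by \eqref{eq:tau}. By induction we obtain $L\isom M[W]$.
Finally, $E(M)\isom E(L)$ has the same rank in each bidegree as the space of
generators of $M$, so $M$ is reduced.
\end{proof}

\begin{prop}\label{prop:transfer}
If $L$ is separated, there are an admissible $L_\infty$-algebra $G$ and an
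equivalence $S(G)\to L$. This property determines $G$ up to admissible
isomorphism.
\end{prop}

\begin{proof}
Two flags in a finite-dimensional vector space have a common adapted basis. Apply
this in each dimension to the flag $\{L_i\}$ and the flag formed by the boundaries
and the cycles. We get a decomposition of filtered vector spaces
$L=B\oplus G\oplus B'$, where $B$ is the space of boundaries and $B\oplus G$ is the
space of cycles. Here $G\cap L_i\isom G_i(L)$.

Let $\iota$ and $\pi$ be the inclusion of $G$ and the projection onto $G$. Let $h$
invert $d:B'\to B$ and vanish on $G\oplus B'$. By \eqref{S}, an element of
$B\cap L_i$ is the boundary of an element of $L_{i+1}$, whose component in $B'$
also lies in $L_{i+1}$. So $hL_i\subset L_{i+1}$. Since $\iota$ and $\pi$ are
filtered and each $L_i$ is a subalgebra, counting the occurrences of $h$ shows that
the transferred structure on $G$ is admissible. So are the morphisms
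$G\rightsquigarrow L$ and $L\rightsquigarrow G$. The first corresponds to a
filtered map $S(G)\to L$, which is an equivalence by Proposition~\ref{prop:S}.

If $S(G')\to L$ is another equivalence, then the composite
$G'\rightsquigarrow L\rightsquigarrow G$ is admissible. By
Proposition~\ref{prop:S}, its linear part maps each $G'_i$ isomorphically onto
$G_i$. So it is an admissible isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Define $G(L)$ by Proposition~\ref{prop:transfer}. This proves (a). The uniqueness
statement also shows that equivalences preserve $G(L)$, and that $G(S(G))\isom G$.

Let $M(G)$ be the reduced factor of $S(G)$ given by Lemma~\ref{lem:split}. It is
separated, with invariant $G$. If $L$ is any reduced separated dgL with invariant
$G$, then the equivalence $M(G)\to S(G)\to L$ is an isomorphism by
Corollary~\ref{cor:equiv}. This proves (b), and (c) follows from
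Lemma~\ref{lem:split} and the paragraph before it.

The generators of $M(G)$ form the space $E(S(G))$. This is the homology of
$\bigoplus_{p\geq 1} s^{-1}(F_p/F_{p-1})$ for the part of the codifferential that
lowers weight by one. Its transpose is $\partial^*$, which proves (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Put $M=M(G)$. If $L'$ is a separation with invariant $G$, then
$L\to L'\isom M[W]\to M$ is a filtration-preserving quasi-isomorphism.

Conversely, let $\varphi:L\to M$ be such a map, and set $W_{i+1}=sV_i$. We lift
$\varphi$ to a filtered map $j:L\to M[W]$. Assume that $j$ is defined on $L_{i-1}$,
and let $v\in V_i$. Then $j(dv)=\varphi(dv)+y$, where $y$ is a cycle in
$\mathfrak w$ of filtration $i-1$. Define
\[
jv=d(sv)+\varphi v+\tau y .
\]
This has filtration $i$, and $djv=jdv$ by \eqref{eq:tau}. The element $jv-d(sv)$
lies in the subalgebra generated by $M_i$, $sV_{<i}$ and $dsV_{<i}$. So we may use
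$jV_i$ in place of $dsV_i$ as generators of degree $i$. This exhibits $M[W]$ as a
bigraded extension of $L$ with the stated generators. It is separated with
invariant $G$, and $j$ is a quasi-isomorphism because $\varphi$ is. This proves
(a).

For (b), let $P'$ be $L$ with the filtration $P'_i=L$ for all $i\ge1$. It satisfies
\eqref{S}. Apply Lemma~\ref{lem:lift} to a quasi-isomorphism $S(G)\to P'$ and to
$\psi=\id:L\to P'$. We obtain a filtration-preserving quasi-isomorphism
$L\to S(G)$, which we compose with the projection onto $M(G)$.
\end{proof}

\section{The length of separated models}

We begin with an obstruction that depends only on the weights.

\begin{lemma}\label{lem:euler}
Let $(\Lambda Z,d)$ be a minimal Sullivan algebra with admissible weights. Assume
that $Z$ is finite-dimensional, with as many even generators as odd ones. Let $e_j$
be the number of even generators of weight at most $j$, minus the number of odd
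generators of weight at most $j$. If $H(\Lambda Z,\partial^*)$ is
finite-dimensional, then $e_j\le1$ for all $j$.
\end{lemma}

\begin{proof}
The differential $\partial^*$ preserves $|\mu|-w(\mu)$. If $\mu=z_1\cdots z_k$ has
largest letter weight $j$, this number is $1-j+\sum(|z_i|-1)$, so it takes each
value on only finitely many monomials. Taking Euler characteristics shows that
\[
\chi(t)=\sum_{\mu\ne1}(-1)^{|\mu|}t^{|\mu|-w(\mu)}
\]
is a Laurent polynomial. Put
\[
P_j(t)=\prod_{\substack{w(z)\le j\\ |z|\text{ odd}}}(1-t^{|z|-1})
\prod_{\substack{w(z)\le j\\ |z|\text{ even}}}(1-t^{|z|-1})^{-1},
\]
and let $n$ be the largest weight of a generator. Then
\[
\chi(t)=\sum_{j=1}^nt^{1-j}(P_j-P_{j-1})
=-1+t^{1-n}P_n-(1-t)\sum_{j=1}^{n-1}t^{-j}P_j .
\]
As $t$ increases to $1$, we have $P_j(t)\sim c_j(1-t)^{-e_j}$ with $c_j>0$, and
$e_n=0$. If some $e_j\ge2$, then $\chi(t)\to-\infty$, which is impossible.
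\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Because the $f_i$ form a regular sequence, the minimal model of $X$ is
$\Lambda(x_1,\dots,x_r,z_1,\dots,z_r)$ with $dx_i=0$ and $dz_i=f_i$.

(a) Say $d_i=2$ for $i<r$. Give $z_r$ weight $d_r-1$ and every other generator
weight $1$. By \eqref{eq:weight}, differentiating any letter of a monomial raises
its weight by exactly one. So the weights are admissible and $\partial^*=d$. The
cohomology is represented by polynomials in the $x_i$, on which weight is
polynomial degree. Its top weight is therefore $n=\sum(d_i-1)$, and $M(G)$ has
length $n$. The rational category is at most this length, and at least the cup
length, which is also $n$.

(b) Take any system of free generators of the minimal model, with admissible
weights. We again call the even generators $x_i$ and the odd ones $z_i$, numbered
so that the dimensions are as before. There are finitely many monomials of each
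weight. So by Corollary~\ref{cor:length} it is enough to show that
$H(\Lambda Z,\partial^*)$ is infinite-dimensional.

Put $R=\Q[x_1,\dots,x_r]$. For dimension reasons $dx_i=0$, and
\[
dz_i=g_i+(\text{terms with at least two odd letters}),
\]
where $g_i\in R$ is a form of degree $d_i$. Killing the odd generators shows that
$R/(g_1,\dots,g_r)$ is a quotient of $H^*(X;\Q)$. It is thus finite-dimensional, so
the $g_i$ form a regular sequence. Up to a linear change of basis, the quadratic
part of $d$ does not depend on the choice of generators. Hence
$dz_i\in\Lambda^{\ge3}Z$ whenever $d_i\ge3$.

Let $b$ be the largest weight of an even generator, and let $y$ be an even
generator of weight $b$. If every $z_i$ with $d_i\ge3$ has weight greater than $b$,
then $e_b\ge2$ and Lemma~\ref{lem:euler} applies. So we may assume that $d_1\ge3$
and $w(z_1)\le b$.

Let $\mathfrak a=(g_2,\dots,g_r)$. The ring $R/\mathfrak a$ is Cohen--Macaulay of
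Krull dimension one, so some linear form $u$ is a nonzerodivisor on it. Since
$\mathfrak a$ contains no nonzero linear form, $yu^k\notin\mathfrak a$ for all
$k\ge0$. Each monomial of
\[
c_k=yu^kz_1
\]
has weight $b+k+1$, and each monomial of $dc_k$ has weight at least $b+k+3$.
Thus $\partial^*c_k=0$.

Suppose that $c_k=\partial^*\theta$, with $\theta$ homogeneous of weight $b+k$.
Then $d\theta-c_k$ is a sum of monomials of weight greater than $b+k+1$. All
monomials of $Rz_1$ in this dimension have weight at most $b+k+1$. So the component
of $d\theta$ in $Rz_1$ is exactly $c_k$. On the other hand, terms of $d\theta$ with
exactly one odd letter arise only from terms $\nu z_iz_j$ of $\theta$ with
$\nu\in R$, and these contribute $\nu(g_iz_j-g_jz_i)$. So the component in question
lies in $\mathfrak az_1$, a contradiction. The $c_k$ therefore give nonzero classes
in infinitely many dimensions.
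\end{proof}

\section{Strongly free models of finite length}

For a pointed space $B$ over $X$, let $\Phi B$ be the homotopy fibre of $B\to X$.
Let $TB=B\cup C(\Phi B)$ be the mapping cone of $\Phi B\to B$, with its canonical
map to $X$. We use the following standard facts.
\begin{enumerate}
\item[(i)] Homotopy pullback preserves homotopy pushouts (the cube theorem
\cite{Ma}). Hence $\Phi$ and $T$ preserve homotopy pushouts of spaces over $X$.
\item[(ii)] $\Phi TB$ is the join $\Phi B*\Omega X$, and $\Phi B\to\Phi TB$ is
null-homotopic \cite{Ga}. As $\Omega X$ is connected, this join is a simply
connected suspension.
\item[(iii)] The cofibre of a projection $B\times A\to B$ is $B_+\wedge\Sigma A$.
In particular, a null-homotopy of $B\to X$ gives
$TB\simeq B_+\wedge\Sigma\Omega X$, naturally in $B$ with its null-homotopy.
\item[(iv)] The map $TB\to X$ is surjective on homotopy groups, since the
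evaluation $T(*)=\Sigma\Omega X\to X$ factors through it.
\end{enumerate}
All spaces below have rational homology of finite type. They are obtained from
such spaces by finitely many homotopy pushouts, and homotopy pullbacks over simply
connected bases.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
(a) Realize $L$ by spaces $*=X_0\subset\dots\subset X_N=X$, where
$X_i=X_{i-1}\cup CA_i$ and $A_i$ is a wedge of spheres. Put $X_{N+1}=X$. By (i),
$\Phi X_i$ is the homotopy pushout of
$\Phi X_{i-1}\leftarrow A_i\times\Omega X\to\Omega X$. So the cofibre of
$\Phi X_{i-1}\to\Phi X_i$ is the simply connected suspension
\[
B_i=(\Omega X)_+\wedge\Sigma A_i .
\]
Define spaces over $X$ by
\[
Y_i=X_i\cup C(\Phi X_{i-1})=X_i\cup_{X_{i-1}}TX_{i-1}\qquad(1\le i\le N+1).
\]
Then $Y_1\simeq X_1\vee\Sigma\Omega X$, and $X\to Y_{N+1}$ is a homotopy
equivalence.

The composite $\Phi X_{i-1}\to\Phi X_i\to X_i$ gives a cofibration sequence
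$B_i\to Y_i\to TX_i$. Hence $Y_{i+1}$ is obtained from $Y_i\cup_{X_i}X_{i+1}$ by
attaching a cone along a map $B_i\to Y_i$. Rationally, $B_i$ and $\Sigma\Omega X$
are wedges of spheres. So we can construct models $L_i\to L_i'$ of the maps
$X_i\to Y_i$ inductively, in the form
\[
L'_{i+1}=(L'_i\amalg_{L_i}L_{i+1})\amalg\freeL\bar V_{i+1},
\qquad d\bar V_{i+1}\subset L'_i .
\]
The result $L'=L'_{N+1}$ is a quasi-isomorphic bigraded extension of $L$.

By (i), $\Phi Y_i$ is the homotopy pushout of
$\Phi X_i\leftarrow\Phi X_{i-1}\to\Phi TX_{i-1}$. By (ii) the second map is
null-homotopic, and so
\[
\Phi Y_i\simeq B_i\vee(\Phi X_{i-1}*\Omega X).
\]
This space has a free homotopy Lie algebra. By (iv), $Y_i\to X$ is surjective on
homotopy groups, so this free Lie algebra is the kernel of $HL_i'\to HL'$. Its
subalgebra $(HL_i')^+$ is free as well.

(b) Replace $X$ by its rationalization, and let $\Gamma_k=T^k(*)$ be the Ganea
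spaces. Since $\cat X=n$, the map $\Gamma_n\to X$ has a homotopy section
$\rho:X\to\Gamma_n$ \cite[\S\S27--28]{FHT}. For $0\leq k\le n$ let $U_k\to X$ be the
homotopy pullback of $\Gamma_k\to\Gamma_n$ along $\rho$. Then $U_n\simeq X$. The
space $U_0$ is the homotopy fibre of $\rho$, and $U_0\to X$ is null-homotopic
because $\rho$ has a left homotopy inverse.

Put $Y_{k+1}=TU_k$. Then $Y_{n+1}\simeq X$, and by (iii),
$Y_1\simeq(U_0)_+\wedge\Sigma\Omega X$ is rationally a wedge of spheres. By (i),
$U_k$ is the homotopy pushout of
$U_{k-1}\leftarrow\Phi\Gamma_{k-1}\times U_0\to U_0$, where the second map is the
projection. So $Y_{k+1}$ is the homotopy pushout of
\[
Y_k\longleftarrow(\Phi\Gamma_{k-1}\times U_0)_+\wedge\Sigma\Omega X
\longrightarrow(U_0)_+\wedge\Sigma\Omega X .
\]
The right-hand map has a section, so it induces a surjection of free homotopy Lie
algebras. For suitable free generators, such a surjection is a projection
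$\freeL(W\oplus W')\to\freeL W'$. Thus the map is rationally the collapse of some
summands of a wedge of spheres, and $Y_{k+1}$ is obtained from $Y_k$ by attaching
the cone on those summands.

The spaces $Y_1,\dots,Y_{n+1}$ therefore give a cellular Lie model of $X$ of length
at most $n+1$. By (ii) and (iv), each $Y_{k+1}\to X$ induces a surjection of
homotopy Lie algebras with free kernel.

(c) For each $n\ge3$ there is a rational space of finite type with category $n$ and
no cellular Lie model of length at most $n$. This is due to Dupont \cite{Du} for
$n=3$, and to Parent and Tanr\'e \cite{PT} in general. So the bound in (b) is
sharp.

For the bound in (a), let $N\ge3$. Let $L$ have generators $v$, $a$, $b$ of degrees
$1$, $2$, $N$, with $|v|=1$, $da=[v,v]$ and $db=v$. The sub-dgL
$\freeL\langle v,b\rangle$ is acyclic, so $L$ is quasi-isomorphic to
$(\freeL\langle a\rangle,0)$. In particular $HL$ vanishes in dimension $2$.

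Suppose that $L'$ is a strongly free, quasi-isomorphic bigraded extension of length
$N$. The class of $v$ in $HL'_{N-1}$ dies in $HL'_N$, so by
Theorem~\ref{thm:bub}(a) it lies in a free Lie subalgebra. Its bracket with itself
is zero, because $a\in L'_{N-1}$. A nonzero odd element of a free Lie algebra has
nonzero square, since a tensor algebra has no zero divisors. Hence $v=dc$ for some
$c\in L'_{N-1}$.

Now $b-c$ is a cycle of dimension $2$, so it is a boundary in $L'$. But all
boundaries lie in $L'_{N-1}$, and $b-c$ does not. This contradiction completes the
proof.
\end{proof}

\appendix

\section{A factorization of Koszul complexes}

The lemma below combines two familiar ideas from commutative algebra. One is the
representation of Koszul cycles by derivatives, as used by Herzog and Huneke
\cite{HH}. The other is the removal of an extreme variable from a monomial, as in
the theory of stable ideals \cite{EK}. We need a multiplicative statement that also
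allows odd variables.

Let $Z$ be a graded vector space in dimensions $\ge2$, with a basis whose elements
have weights in $\{1,\dots,p\}$. Let $I$ and $I'$ be the ideals of $\Lambda Z$
spanned by the monomials whose weight \eqref{eq:weight} is greater than $p$ and
$p+1$ respectively. Let $K=\Lambda Z\otimes\Lambda\bar Z$, where $|\bar z|=|z|-1$,
$\delta\bar z=z$ and $\delta z=0$.

\begin{lemma}\label{lem:koszul}
There is a differential ideal $J\subset K$ with $I'K\subset J\subset IK$ and
$H(K/J)=\Q$.
\end{lemma}

\begin{proof}
Order the basis totally, so that weight is nondecreasing. Multigrade $K$ by letting
$\alpha_z$ count the occurrences of $z$ and $\bar z$ together. Let $\sigma_z$ be
the derivation that sends $z$ to $\bar z$ and all other generators to zero. Then
$\sigma_z^2=0$, and $\delta\sigma_z+\sigma_z\delta=\alpha_z$ on $K_\alpha$.

Set $J_0=0$. For $\alpha\ne0$, let $x$ be the least variable with $\alpha_x\ne0$,
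and set
\[
J_\alpha=(I'K)_\alpha+\sigma_x(I'K)_\alpha .
\]
This space is stable under $\delta$ and $\sigma_x$, so $\sigma_x/\alpha_x$ contracts
$K_\alpha/J_\alpha$. With $J=\bigoplus J_\alpha$ we get $H(K/J)=\Q$.

Let $\theta=\mu\nu\in(I'K)_\alpha$, where $\mu\in I'$ and $\nu\in\Lambda\bar Z$ are
monomials. Either $\sigma_x\theta=0$, or $x$ divides $\mu$ and $\sigma_x\theta$ is
a scalar multiple of $(\mu/x)\bar x\nu$. In the second case, $\mu$ has at least two
letters, because all letters have weight at most $p$, and $x$ is the least of them.
So $w(\mu/x)=w(\mu)-1>p$. This shows that $J\subset IK$.

It remains to show that $J$ is an ideal, that is, that $y\sigma_x\theta$ and
$\bar y\sigma_x\theta$ lie in $J$ for every variable $y$. If $y>x$, these products
are $\pm\sigma_x(y\theta)$ and $\pm\sigma_x(\bar y\theta)$. If $y=x$, they are
$\pm\sigma_x(x\theta)\pm\bar x\theta$ and $\pm\sigma_x(\bar x\theta)$. In both cases
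$x$ is still the least variable of the multidegree, so the products lie in $J$.

Finally let $y<x$. Multiplication by a variable raises weight by at least one, so
$y\sigma_x\theta\in I'K$. Since $y$ does not occur in $\theta$, we have
$\bar y\sigma_x\theta=\sigma_y(y\sigma_x\theta)$. This lies in $J$ because $y$ is
the least variable of its multidegree.
\end{proof}

\end{document}
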